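\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Chains and lattices of Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every sequence $2\le n_0\le n_1\le\cdots$ there is a chain
\[
F_{n_0}=H_0>H_1>H_2>\cdots
\]
with trivial intersection, in which $H_i$ is isomorphic to the Higman--Thompson group $F_{n_i}$ and has no overgroups other than $H_0,\dots,H_i$. No other sequences can occur. The constant sequences were realized by Golan.

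For $n\ge3$ we also pass from chains to lattices. The lattice of finite-index congruences of any finitely generated unary algebra with finitely many operations is realized by a family of copies of $F_n$ in $F_n$ which is closed under taking overgroups. A finite lattice is realized in this way if and only if it is the congruence lattice of a finite algebra.

Finally, we give a finitely presented maximal subgroup of infinite index of Thompson's group $F$ which acts minimally on $(0,1)$ and is not isomorphic to any $F_n$. This solves a problem of Golan in the negative.
\end{abstract}

\section{Introduction}

For $n\ge2$, the Higman--Thompson group $F_n$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ with slopes in $n^{\Z}$ and finitely many breakpoints, all in $\Z[1/n]$ \cite{Brown}. Thompson's group is $F=F_2$.

The first known maximal subgroups of infinite index in $F$ were the point stabilizers, studied by Savchuk \cite{Sav}. Golan and M.~Sapir \cite{GMS} found one isomorphic to $F_3$. Further examples were given by Aiello and Nagnibeda \cite{AN}, and Golan \cite{GolMax} found one isomorphic to $F_{p+1}$ for each prime $p$. Golan and E.~Sapir \cite{GES} showed that $F_n$ has a maximal subgroup isomorphic to $F_{2n-1}$.

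In \cite{Gol}, Golan constructed for every $n$ an infinite descending chain of copies of $F_n$, starting at $F_n$ and with trivial intersection, whose terms have no overgroups outside the chain. She observed that $F_m$ can have a maximal subgroup isomorphic to $F_n$ only if $n\ge m$, and announced a construction of such a subgroup for each $n>m$. Our first result is that this inequality is the only restriction, even along an infinite chain.

\begin{theorem}[see Section~\ref{sec:chains}]\label{thm:chains}
Let $2\le n_0\le n_1\le\cdots$ be integers. There is a chain $F_{n_0}=H_0>H_1>H_2>\cdots$ such that:
\begin{enumerate}
\item $H_i\cong F_{n_i}$ for every $i$;
\item $H_0,\dots,H_i$ are the only subgroups of $F_{n_0}$ which contain $H_i$;
\item $H_{i+1}$ has infinite index in $H_i$;
\item $\bigcap_i H_i=\{1\}$.
\end{enumerate}
Conversely, \textup{(1)} and \textup{(2)} force the sequence $(n_i)$ to be nondecreasing.
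\end{theorem}

One may also keep the isomorphism type fixed and ask which lattices can take the place of the chain. A \emph{unary algebra} is a set with a family of self-maps, called operations. A \emph{congruence} is an equivalence relation preserved by the operations, and it has \emph{finite index} if it has finitely many classes.

\begin{theorem}[see Section~\ref{sec:lattices}]\label{thm:lattices}
Let $n\ge3$, and let $Y$ be a finitely generated unary algebra with finitely many operations. There are subgroups $H_\theta\le F_n$, indexed by the finite-index congruences $\theta$ of $Y$, such that:
\begin{enumerate}
\item $H_\theta\cong F_n$ for every $\theta$;
\item every subgroup of $F_n$ containing a member of the family is a member;
\item $H_\theta\le H_{\theta'}$ if and only if $\theta\subseteq\theta'$, and proper inclusions have infinite index;
\item if the family is infinite, its intersection is trivial.
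\end{enumerate}
\end{theorem}

For example, letting a finitely generated group act on itself realizes its whole lattice of finite-index subgroups. For finite lattices there is a converse. Write $\Sub(H,G)$ for the lattice of subgroups between $H$ and $G$.

\begin{theorem}[see Section~\ref{sec:lattices}]\label{thm:finite}
Let $n\ge3$ and let $L$ be a finite lattice. The following are equivalent.
\begin{enumerate}
\item $L\cong\Sub(H,F_n)$ for some $H\le F_n$ all of whose overgroups, including $H$, are isomorphic to $F_n$.
\item $L$ is isomorphic to the congruence lattice of a finite algebra.
\end{enumerate}
\end{theorem}

Condition (2) holds for all finite distributive lattices, all finite partition lattices and all intervals in subgroup lattices of finite groups. The preprint \cite{OAI}, which we do not use, announces that it fails for some finite lattices. Our construction also shows that any lattice as in (2), with a new top element added, has the form $\Sub(H,F)$. In particular $\Sub(H,F)$ can be finite and non-modular; compare \cite[Problem~4.5]{GMS}.

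We outline the proofs. To a finite algebra we attach a semigroup presentation, and we embed its diagram group in $F$ by labelling dyadic intervals with letters. Closed overgroups then correspond to identifications of letters. This is a form of the method of cores \cite{GMS,GolMax,Gol}; related methods for $V$ and for topological full groups appear in \cite{BBQS,Matui}.

The main difficulty is to identify all the resulting groups at once. As in \cite{BS,GolFast}, we use the Tietze moves of Guba and Sapir. The additional idea is to turn one relation into a palindrome. This makes a certain monoid a group, after which the other relations can be changed by Andrews--Curtis-type moves on group relators. The intersection is made trivial by the twisting argument of \cite{Gol}.

\subsection*{Towards a classification}

Problem~1.4 of \cite{Gol} asks whether every maximal subgroup of infinite index in $F$ which acts minimally on $(0,1)$ is a Higman--Thompson group. The answer is no.

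\begin{theorem}[see Subsection~\ref{sec:exotic}]\label{thm:exotic}
The group $F$ has a maximal subgroup of infinite index which is of type $F_\infty$, acts minimally on $(0,1)$, and is not isomorphic to $F_n$ for any $n\ge2$.
\end{theorem}

The obstruction is the determinant invariant of Matsumoto and Matui \cite{MM}.

In Theorem~\ref{thm:finite}, the implication $(1)\Rightarrow(2)$ also holds for $n=2$. We have not been able to decide the converse, or Theorem~\ref{thm:lattices}, in that case.

\begin{problem}
Suppose that $\Sub(H,F)$ is finite, that its members are isomorphic to $F$, and that all proper inclusions between them have infinite index. Must it be a chain?
\end{problem}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:labels} studies subgroups of $F$ defined by labellings and proves Theorem~\ref{thm:exotic}. Section~\ref{sec:algebra} attaches such a subgroup to an algebra and finds its isomorphism type, and Section~\ref{sec:over} finds its overgroups. Sections~\ref{sec:lattices} and~\ref{sec:chains} deduce the theorems on lattices and on chains.

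\section{Preliminaries}\label{sec:prelim}

Maps are composed from left to right, and $H^\phi=\phi^{-1}H\phi$.

\subsection{The groups $F_n$ and closed subgroups}

The abelianization of $F_n$ is $\Z^n$, and every nontrivial normal subgroup contains $[F_n,F_n]$ \cite{Brown}. The abelianization map $\pi\colon F\to\Z^2$ records the logarithms of the slopes at $0$ and $1$. The group $F_n$ has $n-1$ orbits on $D_n=\Z[1/n]\cap(0,1)$. The orbit of an increasing tuple in $D_n$ is determined by the orbits of its entries.

A finite binary word $u$ determines a dyadic interval $[u]$ with left endpoint $.u$, and likewise in base $n$. A binary word is \emph{inner} if it contains both digits. A homeomorphism has the \emph{branch pair} $u\to u'$ if it maps $[u]$ linearly onto $[u']$.

For $K\le F_n$, the \emph{closure} $\Cl(K)$ consists of the elements of $F_n$ which agree with an element of $K$ on each piece of some finite $n$-adic subdivision. The group $K$ is \emph{closed} if $K=\Cl(K)$.

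\subsection{Diagram groups}

A \emph{presentation} $\PP$ is a directed graph, whose edges are called \emph{letters}, together with relations between nonempty paths with the same endpoints. This is a directed $2$-complex in the sense of \cite{GS}. The diagram group $\D(\PP,p)$ consists of the derivations from the path $p$ to itself, up to cancelling inverse steps and interchanging steps at disjoint places. By \cite[Theorem~4.1]{GS}, the following moves preserve the diagram groups based at paths common to both presentations.
\begin{enumerate}[label=(M\arabic*)]
\item Add, or delete, a letter $y$ together with a relation $y=p$ which is the only place where $y$ occurs. Here $p$ does not involve $y$.
\item Replace one side of a relation by a path equal to it modulo the other relations.
\end{enumerate}
The isomorphism for (M2) replaces each use of a relation by a derivation of that relation in the other presentation. Presentations connected by moves are \emph{equivalent}. A letter $y$ with a relation $y=p$, where $p$ avoids $y$, can be \emph{eliminated} by substituting $p$ for it elsewhere and applying (M1).

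We call $\PP$ \emph{transitive} if any two nonempty paths with the same endpoints are equal modulo $\PP$. The moves preserve this property.

Suppose that $\PP$ has exactly one relation $y=\sigma(y)$ for each letter $y$, and that $|\sigma(y)|\ge2$. An \emph{expansion} of a path is obtained by repeatedly replacing letters $y$ by $\sigma(y)$. Two paths are equal modulo $\PP$ exactly when they have a common expansion. The elements of $\D(\PP,y)$ are the pairs of expansion trees of $y$ with the same sequence of leaf labels, up to simultaneous expansion; see \cite[Section~2]{GolFin}.

For example, let $\mathcal K_k$ have vertex set $\Z/k$, letters $\xi_i$ from $i$ to $i+1$, and relations
\[
\xi_i=\xi_i\xi_{i+1}\cdots\xi_{i+k}.
\]
A path is determined by its starting point and its length. Hence $\mathcal K_k$ is transitive and $\D(\mathcal K_k,\xi_0)=F_{k+1}$.

\subsection{Copies of Higman--Thompson groups}

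We use the following results from \cite[Sections 2, 3 and 6]{Gol}.
\begin{enumerate}[label=(G\arabic*)]
\item If a maximal subgroup of $F_m$ is isomorphic to $F_n$, then $n\ge m$ and the subgroup is $F_n^\phi$ for an increasing homeomorphism $\phi$ of $[0,1]$. A subgroup $F_n^\phi\le F_m$ is closed if and only if $\phi(D_n)=D_m$.
\item A finitely generated closed subgroup $H\le F_n$ acting minimally on $(0,1)$ has a finite \emph{core}. This is a finite automaton which can read every $n$-ary word, and in which $u$ and $u'$ reach the same state if and only if some element of $H$ has the branch pair $u\to u'$.
\item Let $\varphi$ be the increasing homeomorphism of $[0,1]$ defined on binary expansions by the following transducer, with initial state $\mathsf L$. An entry gives the output and the next state.
\[
\begin{array}{c|cccc}
\text{input}&\mathsf L&\mathsf R&\mathsf A&\mathsf B\\ \hline
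0&0:\mathsf L&0:\mathsf A&00:\mathsf A&01:\mathsf A\\
1&1:\mathsf R&1:\mathsf R&\text{empty}:\mathsf B&1:\mathsf R
\end{array}
\]
Then $\varphi(D_2)=D_2$, and the groups $G_j=F^{\varphi^j}$ form a strictly descending chain of closed subgroups of $F$. The overgroups of $G_j$ in $F$ are $G_0,\dots,G_j$. Moreover, $\pi(f^\varphi)=\pi(f)$ for all $f\in F$.
\item If $K\le F$ satisfies $\Cl(K)=G_i$ and $\pi(K^{\varphi^{-i}})=\Z^2$, then $K=G_i$.
\end{enumerate}

\section{Subgroups of $F$ defined by labellings}\label{sec:labels}

\subsection{Vine presentations}

\begin{definition}
A \emph{vine presentation} is a finite transitive presentation with a distinguished letter, the \emph{root}, and with one relation $y=\sigma(y)$, $|\sigma(y)|\ge2$, for each letter $y$. We require that for each vertex $v$ there are letters $\lambda_v$ leaving $v$ and $\rho_v$ entering $v$ such that:
\begin{enumerate}
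\item $\sigma(y)$ begins with $\lambda_v$ whenever $y$ leaves $v$, and $|\sigma(\lambda_v)|=2$;
\item the map sending $y$ to the last letter of $\sigma(y)$ fixes $\rho_v$, and its iterates take every letter entering $v$ to $\rho_v$.
\end{enumerate}
\end{definition}

Fix a vine presentation $\PP$. We label some binary words, and their intervals, by letters. The empty word is labelled by the root. If $u$ is labelled $y$ and $\sigma(y)=y_r\cdots y_1y_0$, then $u0^i1$ is labelled $y_i$ for $0\le i<r$, and $u0^r$ is labelled $y_r$. Thus expansions of the root correspond to subdivisions of $[0,1]$ into labelled intervals.

Every word ending in $1$ receives a label. If $u$ is labelled $y$, the label of $u0^i1$ depends only on $y$ and $i$, and we denote it by $y\cdot i$. It equals $y_i$ for $i<r$. For $i\ge r$ it is the second letter of $\sigma(y_r)$.

Every dyadic point of $[0,1]$ is a subdivision point of some expansion. It therefore determines a vertex of $\PP$, its \emph{type}. If the point has type $v$, then all sufficiently short standard dyadic intervals beginning there are labelled $\lambda_v$, and all those ending there are labelled $\rho_v$.

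A \emph{$\PP$-map} is an increasing homeomorphism between intervals with dyadic endpoints which, for some subdivision into labelled intervals, carries each piece linearly onto an interval with the same label. Inverses, composites, concatenations, and restrictions to intervals with dyadic endpoints are again $\PP$-maps. Let $H(\PP)\le F$ be the group of $\PP$-maps of $[0,1]$ onto itself.

\begin{lemma}\label{lem:basic}
Let $H=H(\PP)$.
\begin{enumerate}
\item $H$ is closed, and is isomorphic to the diagram group of $\PP$ based at the root.
\item There is a $\PP$-map between two intervals with dyadic endpoints if and only if corresponding endpoints have the same type. In particular, $\PP$-maps between subintervals of $(0,1)$ extend to elements of $H$.
\item The elements of $H$ fixing a point of $D_2$ realize all pairs of one-sided slopes in $2^\Z\times2^\Z$ at that point. Also $\pi(H)=\Z^2$.
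\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description of diagram groups by pairs of trees. For (2), $\PP$-maps clearly preserve types. Conversely, subdivide the two intervals into labelled intervals. The labels form two paths with the same endpoints, and these have a common expansion by transitivity. For (3), the linear map between any two sufficiently short standard dyadic intervals beginning at a given point is a $\PP$-map, and the same holds for intervals ending there. Extend these maps using (2).
\end{proof}

\subsection{Overgroups}

Let $Q$ be the set of labels of inner words ending in $1$. Let $K$ be any group of homeomorphisms of $[0,1]$ containing $H=H(\PP)$. For $y,y'\in Q$, write $y\sim_K y'$ if some element of $K$ has a branch pair $u\to u'$, where $u,u'$ are inner, end in $1$, and are labelled $y,y'$. By Lemma~\ref{lem:basic}(2), every such pair $u,u'$ is then a branch pair of an element of $K$. So $\sim_K$ is an equivalence relation, and
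\begin{equation}\label{eq:compat}
y\sim_K y'\quad\Longrightarrow\quad y\cdot i\sim_K y'\cdot i\qquad(i\ge0).
\end{equation}

\begin{lemma}\label{lem:local}
Let $K,K'\le F$ contain $H$, with $K'$ closed. If ${\sim_K}\subseteq{\sim_{K'}}$, then $K\le K'$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that each $g\in K$ agrees near every point $\alpha$ with an element of $K'$. For $\alpha=0,1$, use Lemma~\ref{lem:basic}(3). Otherwise take the binary expansion of $\alpha$ with infinitely many ones. A long prefix $u$ ending in $1$ gives a branch pair $u\to u'$ of $g$ with $u,u'$ inner and ending in $1$. So $g$ agrees on $[u]$ with some $k\in K'$. If $\alpha$ is not dyadic, it is interior to $[u]$ and we are done. If it is dyadic, then $gk^{-1}$ fixes $\alpha$, and its germ there is the germ of an element of $H$ by Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{lemma}\label{lem:normal}
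If $H\le K\le F$, then $K$ contains a nontrivial normal subgroup of $\Cl(K)$.
\end{lemma}

\begin{proof}
We use a standard fragmentation argument. For an open interval $I$, let $H_I$ consist of the elements of $H$ compactly supported in $I$. By Lemma~\ref{lem:basic}(2), $H_I$ is transitive on the dyadic points of $I$ of any given type.

If $I$ and $J$ overlap, then $H_{I\cup J}$ is generated by $H_I$ and $H_J$. Indeed, let $h\in H_{I\cup J}$ and choose a dyadic $\alpha\in I\cap J$. After multiplying $h$ by an element of $H_I$ or $H_J$, we may assume that it fixes $\alpha$. Cutting $h$ at $\alpha$ then writes it as a product of two elements of $H_I\cup H_J$.

Let $g\in\Cl(K)$ and $h\in H_{(0,1)}$. Near each point of $(0,1)$, the map $g$ agrees with an element of $K$. At dyadic points this follows from Lemma~\ref{lem:basic}(3), as in the previous proof. Cover a compact interval containing the support of $h$ by finitely many open intervals $I_j$ on which $g$ agrees with elements $k_j\in K$. Then $h$ is a product of elements of the groups $H_{I_j}$. For $h'\in H_{I_j}$ we have $g^{-1}h'g=k_j^{-1}h'k_j\in K$. Hence $K$ contains the normal closure of the nontrivial group $H_{(0,1)}$ in $\Cl(K)$.
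\end{proof}

\subsection{Example: a maximal subgroup which is not a Higman--Thompson group}\label{sec:exotic}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Let $\PP$ have one vertex, root $s$, and relations
\[
a=as,\qquad s=ab,\qquad b=abbb.
\]
Since $a=aab$, we have $ab=aabbb=abb$. Hence $b=abbb=ab=s$, and $a=a(ab)=ab=b$. So $\PP$ presents the trivial semigroup. It is a vine presentation with $\lambda=a$ and $\rho=b$. Put $H=H(\PP)$. This group is of type $F_\infty$, because $\PP$ is finite and has finitely many classes of paths \cite[Theorem~9.3]{GS}. By Lemma~\ref{lem:basic}(2) it is transitive on increasing pairs in $D_2$, so it acts minimally.

Here $Q=\{s,b\}$, with $s\cdot1=s$ and $b\cdot1=b$. A branch pair with labels $s,b$ therefore has arbitrarily deep refinements with the same labels, and cannot belong to an element of $H$. Thus $\sim_H$ is equality and $H\ne F$. By Lemma~\ref{lem:local}, the only closed overgroups of $H$ are $H$ and $F$. If $H<K\le F$, it follows that $\Cl(K)=F$, so $K\ge[F,F]$ by Lemma~\ref{lem:normal}. Since $\pi(H)=\Z^2$, we get $K=F$. So $H$ is maximal. It does not contain $[F,F]$, and hence has infinite index.

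Suppose that $H\cong F_n$. By (G1), $H=F_n^\phi$ with $\phi(D_n)=D_2$. Counting orbits gives $n=2$, and $\phi$ lifts to a homeomorphism of the binary Cantor space. Let $J\subset(0,1)$ be a standard dyadic interval. The lift identifies the groupoid of germs of $F$ on the clopen set over $J$ with the groupoid of germs of $H$ on the clopen set over $\phi(J)$.

The first is the groupoid of the full one-sided $2$-shift. To describe the second, subdivide $\phi(J)$ into labelled intervals, and take a common expansion of the resulting word and the word $asb$. This identifies the clopen set over $\phi(J)$ with the one-sided edge shift of
\[
A=\begin{pmatrix}1&1&0\\1&0&1\\1&0&3\end{pmatrix},
\]
whose rows count the letters in $\sigma(a),\sigma(s),\sigma(b)$. By Lemma~\ref{lem:basic}(2), the germs of $H$ become exactly the germs of prefix replacements between finite paths with the same terminal vertex. These form the groupoid of the edge shift.

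By \cite[Theorem~3.6]{MM}, infinite irreducible one-sided shifts of finite type with isomorphic groupoids have the same value of $\det(I-A)$. (The theorem is stated for $0$--$1$ matrices. Passing to the edge matrix does not change this determinant.) Here $\det(I-A)=1$, whereas the full $2$-shift gives $1-2=-1$. This is a contradiction.
\end{proof}

\section{The subgroup associated with an algebra}\label{sec:algebra}

\subsection{The presentation}\label{sec:data}

Let $X$ be a unary algebra with operations $f_1=\mathrm{id},f_2,\dots,f_r$. We assume that one of the operations, denoted $\epsilon$, is idempotent, and that $X$ is generated by an element $o$ of $V=\epsilon(X)$. We also fix a map $\kappa$ from $X$ to a finite set of positive integers whose kernel $\delta$ is a congruence. If $\theta\subseteq\delta$ is a congruence, then $X/\theta$ inherits all these data. In this section $X$ is finite.

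Take a graph with vertex set $\{*\}\sqcup V$ and letters
\[
\ell\colon *\to o,\quad s\colon o\to o,\quad c\colon *\to *,\quad
e_v\colon *\to v,\quad q_v\colon v\to *,\quad a_x,b_x\colon o\to *,
\]
where $v\in V$ and $x\in X$. Put $e=e_o$ and $q=q_o$.

Let $\Y$ be an alphabet of \emph{blocks} $t$, $d_v$ ($v\ne o$), $a_x$ and $b_x$. The blocks stand for paths from $o$ to $*$: the block $t$ stands for $q$, the block $d_v$ for $qe_vq_v$, and $a_x,b_x$ for themselves. For a word $w=u_1\cdots u_j$ in the blocks, define the path
\[
\fr{w}=e\,u_1\,e\,u_2\cdots e\,u_j\,e .
\]
The empty word gives $e$. We use $d_o$ as an abbreviation for $tt$, so that $\fr{d_v}=e\,qe_vq_v\,e$ holds for $v=o$ as well.

Let $U_x=a_{f_1(x)}b_{f_1(x)}\cdots a_{f_r(x)}b_{f_r(x)}$, and let $\overline U_x$ be this word written backwards. Define palindromes
\[
W_v=a_vb_v\,d_v\,b_va_v,\qquad
A_x=a_x\,U_x\,d_{\epsilon(x)}\,\overline U_x\,a_x,\qquad
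B_x=b_xa_xb_x .
\]
The presentation $\PP(X)$ has root $e$ and relations
\begin{equation}\label{eq:P}
\begin{aligned}
\ell&=\ell s, & s&=q\fr{W_o}q\,e,\\
c&=\ell qc, & e_v&=\ell q\fr{W_v}q\,c^{\kappa(v)}e_v,\\
q_v&=q_vc, & a_x&=q\fr{A_x}q\,c^{2\kappa(x)},\\
&& b_x&=q\fr{B_x}q\,c^{2\kappa(x)+1}.
\end{aligned}
\end{equation}
Conditions (1) and (2) for a vine presentation hold with $\lambda_*=\ell$, $\lambda_v=q_v$, $\rho_*=c$ and $\rho_v=e_v$. Transitivity is part of the next statement.

\begin{proposition}\label{prop:type}
Let $m=|V|$. The presentation $\PP(X)$ is equivalent to $\mathcal K_{m+1}$, with $e$ corresponding to $\xi_0$. Consequently it is a vine presentation, and $H(\PP(X))\cong F_{m+2}$.
\end{proposition}

We first remove $\ell$, $s$ and $c$. Using $q=qc$, delete the powers of $c$ from the relations for $e_v$, $a_x$ and $b_x$. The relations for $s$ and $e$ now give $\ell s=e$. So we may replace $\ell=\ell s$ by $\ell=e$, and eliminate $s$ and $\ell$. Using $q=qc$ again, replace $c=eqc$ by $c=eq$, and eliminate $c$. The result is the presentation $\PP^\circ(X)$ with relations
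\begin{equation}\label{eq:P0}
q_v=q_veq,\qquad e_v=\fr{tW_v}q\,e_v,\qquad a_x=q\fr{A_x}q,\qquad b_x=q\fr{B_x}q .
\end{equation}
In particular, the relation for $e$ is $e=\fr{tW_ot}$.

\subsection{Framed presentations}

Fix a palindrome $\Omega\in\Y^*$ which contains every block, and let $\Gamma$ be the monoid with generators $\Y$ and the single relation $\Omega=1$.

The monoid $\Gamma$ is a group. Indeed, if a nonempty palindrome is invertible in a monoid, then its outer letter has both a left and a right inverse. That letter is therefore invertible, and so is the palindrome obtained by removing the outer letters. By induction, all its letters are invertible.

A \emph{framed presentation} has the same letters as $\PP^\circ(X)$, the relation $e=\fr\Omega$, and for each letter $y\ne e$ a relation of the form below, where $w=w_y\in\Y^*$. To each of these relations we assign a \emph{relator} $R_y\in\Gamma$.
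\[
\begin{array}{l|l|l}
\text{letter}&\text{relation}&R_y\\ \hline
q_v & q_v=q_v\fr{w}q & wt\\
e_v\ (v\neq o)& e_v=\fr{w}q\,e_v & tw\\
y=a_x\text{ or }b_x & y=q\fr{w}q & y^{-1}twt
\end{array}
\]
Every element of $\Gamma$ is represented by a word in $\Y^*$. Hence every tuple $(R_y)$ of elements of $\Gamma$ comes from a framed presentation.

\begin{lemma}\label{lem:framed}
Up to equivalence, a framed presentation depends only on its tuple of relators. Its equivalence class is unchanged if one relator is replaced by an element congruent to it modulo the normal closure of the others.
\end{lemma}

\begin{proof}
Fix a letter $y\ne e$. Write $w\approx w'$ if $\fr w=\fr{w'}$ modulo all relations except the one for $y$. Since $\fr{w_1ww_2}$ contains $\fr w$ as a subpath, $\approx$ is a monoid congruence on $\Y^*$. We have $\Omega\approx1$, so $\Y^*/{\approx}$ is a quotient of the group $\Gamma$.

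The relations for $q$, for $q_v$ and $e_v$ with $v\ne o$, and for $y'\in\{a_x,b_x\}$ give, respectively,
\[
t\approx twt,\qquad d_v\approx d_vwt,\qquad d_v\approx twd_v,\qquad y'\approx twt,
\]
whenever they are available. So every relator other than $R_y$ is trivial in $\Y^*/{\approx}$. If $w_y$ and $w'_y$ give congruent relators, it follows that $w_y\approx w'_y$, and (M2) replaces one by the other.
\end{proof}

Two consequences will be used. First, a pair of relators can be changed by
\[
(R,S)\to(RS,S)\to(RS,R^{-1})\to(S,R^{-1}).
\]
Doing this twice inverts both relators. This parallels the fact, which follows from \cite{Franks}, that a Cuntz splice performed twice preserves flow equivalence. Second, $(R,1)\to(R,R)\to(1,R)$. So a tuple with a trivial entry can be permuted arbitrarily.

\subsection{The isomorphism type}

\begin{proof}[Proof of Proposition~\ref{prop:type}]
Number the elements of $V$ as $1,\dots,m$, with $o=1$.

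\emph{Step 1: making $\PP^\circ(X)$ framed.} Let $\psi$ be the substitution on $\Y^*$ which sends $a_x$ to $tA_xt$ and $b_x$ to $tB_xt$, and fixes the other blocks. It sends palindromes to palindromes, and the image of every block contains that block. The word $\psi(a_x)$ contains $a_{f_i(x)}$, $b_{f_i(x)}$ and $d_{\epsilon(x)}$. Since $o$ generates $X$, the palindrome $\Omega=\psi^N(tW_ot)$ contains every block when $N$ is large. The relations for the letters $a_x,b_x$ give $\fr{tW_ot}=\fr\Omega$. So one move (M2) turns $\PP^\circ(X)$ into a framed presentation.

\emph{Step 2: simplifying the relators.} The relators are
\[
R_{q_v}=t,\qquad R_{e_v}=t^2W_v,\qquad R_{a_x}=a_x^{-1}tA_xt,\qquad R_{b_x}=b_x^{-1}tB_xt.
\]
We apply Lemma~\ref{lem:framed} repeatedly. Using $R_{q_1}=t$, erase $t$ from all other relators. This makes $R_{b_x}=a_xb_x$. Modulo these, both $a_xb_x$ and $b_xa_x$ are trivial, so we can change $R_{e_v}$ to $d_v$. We can then change $R_{a_x}$ to $a_x$, and finally $R_{b_x}$ to $b_x$. After inverting each pair $(R_{a_x},R_{b_x})$, we have
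\begin{equation}\label{eq:tuple}
R_{q_1}=t,\qquad R_{q_v}=1,\quad R_{e_v}=d_v\ \ (v\ge2),\qquad R_{a_x}=a_x^{-1},\quad R_{b_x}=b_x^{-1}.
\end{equation}

Compare this with the framed presentation
\begin{equation}\label{eq:target}
e=\fr\Omega,\qquad e_v=eqe_v\ (v\ge2),\qquad q_v=q_v\fr{d_{v+1}\cdots d_m}q,\qquad a_x=qeq,\qquad b_x=qeq .
\end{equation}
Here $R_{q_m}=t$. Erasing $t$ elsewhere and working down from $v=m-1$, we reduce its relators to
\[
R_{q_m}=t,\qquad R_{q_v}=d_{v+1}\ (v<m),\qquad R_{e_v}=1,\qquad R_{a_x}=a_x^{-1},\quad R_{b_x}=b_x^{-1}.
\]
If $m=1$, this is \eqref{eq:tuple}. If $m\ge2$, it is a permutation of \eqref{eq:tuple} and has a trivial entry. In both cases $\PP^\circ(X)$ is equivalent to \eqref{eq:target}.

\emph{Step 3: removing $\Omega$.} Eliminate all $a_x$ and $b_x$ from \eqref{eq:target}, and write $z_v$ for the path $e_vq_v$. The right side of the relation for $e$ becomes a nonempty product of paths $z_v$, followed by $e$. For $v\ge2$, the relation $e_v=z_1e_v$ gives $z_1z_v=z_v$. So we may rewrite the relation for $q_v$ as
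\[
q_v=q_vz_{v+1}\cdots z_mz_1 .
\]
For $v=1,\dots,m-1$ in turn, use the relation for $q_{v+1}$ to shorten this to $q_v=q_vz_{v+1}$. The last relation remains $q_m=q_mz_1$.

If $z_v=z_1$ and $v<m$, then $z_v=z_vz_{v+1}=z_1z_{v+1}=z_{v+1}$. By induction,
\begin{equation}\label{eq:z}
z_v=z_1\ \text{ follows from the relations for } q_1,\dots,q_{v-1},e_2,\dots,e_v .
\end{equation}
The relation for $q_m$ then gives $z_1z_1=z_1$. None of this uses the relation for $e$, which may therefore be replaced by $e=z_1e$.

\emph{Step 4: reaching $\mathcal K_{m+1}$.} By \eqref{eq:z}, we may change the relation for $q_m$ to $q_m=q_mz_m$. For $v=m-1,\dots,1$ in this order, we may then change the relation for $e_{v+1}$ to $e_{v+1}=z_ve_{v+1}$.

Rename $e_1$ and $q_m$ as $\xi_0$ and $\xi_m$, and add letters $\xi_v=q_ve_{v+1}$ for $1\le v<m$. The relations for $e_{v+1}$ and $q_v$, $1\le v<m$, become $e_{v+1}=e_v\xi_v$ and $q_v=\xi_vq_{v+1}$. Eliminate these letters, so that $e_v=\xi_0\cdots\xi_{v-1}$ and $q_v=\xi_v\cdots\xi_m$. The remaining relations are $\xi_v=\xi_v\cdots\xi_m\xi_0\cdots\xi_v$ for $0\le v\le m$, which is $\mathcal K_{m+1}$.
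\end{proof}

\section{Overgroups}\label{sec:over}

Let $X$ be as in Subsection~\ref{sec:data}, possibly infinite. For a finite-index congruence $\theta\subseteq\delta$, put
\[
H_\theta=H(\PP(X/\theta)).
\]
If $\theta\subseteq\theta'\subseteq\delta$, the two presentations label the same binary words. The labels for $\theta'$ are obtained by reducing subscripts modulo $\theta'$. Hence $H_\theta\le H_{\theta'}$.

\begin{theorem}\label{thm:M}
For finite-index congruences $\theta,\theta'\subseteq\delta$, the following hold.
\begin{enumerate}
\item $H_\theta\cong F_{m+2}$, where $m$ is the number of $\theta$-classes meeting $V$.
\item $H_\theta\le H_{\theta'}$ if and only if $\theta\subseteq\theta'$.
\item The overgroups of $H_\theta$ in $F$ are $F$ and the groups $H_{\theta'}$ with $\theta\subseteq\theta'\subseteq\delta$.
\item $H_\theta[K,K]=K$ for each of these overgroups $K$.
\end{enumerate}
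\end{theorem}

Part (1) is Proposition~\ref{prop:type}. For the rest we pass to a finite quotient. Thus we assume that $X$ is finite, and study the overgroups of $H=H(\PP(X))$.

\subsection{Closed overgroups}

The word $01$ is labelled $c$. Every letter other than $\ell$ is obtained from $c$ by repeated use of the maps $y\mapsto y\cdot i$. So $Q$ consists of all letters except $\ell$.

Call the letters $c$ and $e_v$ \emph{central}, and let $Z\subset D_2$ be the set of points of type $*$. For a word $u$ ending in $1$, the point $.u$ lies in $Z$ exactly when the label of $u$ is central. Every $H_\theta$ preserves $Z$.

\begin{lemma}\label{lem:collapse}
Let $K$ be a group of homeomorphisms containing $H$. Suppose that some $g\in K$ sends a point of $Z$ to a point of $D_2\setminus Z$, and agrees with an element of $F$ on a left neighbourhood of that point. Then all letters of $Q$ are $\sim_K$-equivalent.
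\end{lemma}

\begin{proof}
Short intervals ending at the two points are labelled $c$ and $e_v$ for some $v$. So $c\sim_K e_v$. We have
\[
c\cdot0=c,\qquad c\cdot1=q,\qquad c\cdot i=s\ \ (i\ge2),\qquad e_v\cdot1=c,\qquad e_v\cdot(\kappa(v)+1)=q .
\]
By \eqref{eq:compat}, $q\sim_K c$ and $s\sim_K q$. Thus $y\sim_K c$ implies $y\cdot i\sim_K c\cdot i\sim_K c$ for all $i$. The class of $c$ is therefore all of $Q$.
\end{proof}

For a congruence $\theta\subseteq\delta$, let $\sim_\theta$ relate the letters of $Q$ which have the same image in $\PP(X/\theta)$.

\begin{lemma}\label{lem:cong}
If $H\le K\le F$ and $K$ preserves $Z$, then ${\sim_K}={\sim_\theta}$ for some congruence $\theta\subseteq\delta$. For $K=H_\theta$ the congruence is $\theta$.
\end{lemma}

\begin{proof}
Equivalent letters are both central or both non-central. By \eqref{eq:compat}, the least $i$ such that $y\cdot i$ is non-central is also constant on equivalence classes. Its values are as follows.
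\[
\begin{array}{cc|cccc}
c&e_v&s&a_x&b_x&q_v\\ \hline
1&\kappa(v)+1&1&2\kappa(x)&2\kappa(x)+1&\infty
\end{array}
\]
Hence equivalent letters differ only in their subscripts. Equivalent letters among the $a_x$, $b_x$ and $e_v$ have the same value of $\kappa$. Their right sides in \eqref{eq:P} then have equal length, and letters in corresponding positions after the first are equivalent.

Define $x\mathrel\theta x'$ to mean $a_x\sim_K a_{x'}$. Then $\theta\subseteq\delta$. The word $\sigma(a_x)$ contains $a_{f_i(x)}$, $b_x$, $e_{\epsilon(x)}$ and $q_{\epsilon(x)}$ at positions depending only on $\kappa(x)$. In the same sense, $\sigma(b_x)$ contains $a_x$ and $\sigma(e_v)$ contains $a_v$. Since $\epsilon$ fixes $V$, it follows that $\theta$ is a congruence, that
\[
b_x\sim_K b_{x'}\iff x\mathrel\theta x',\qquad e_v\sim_K e_{v'}\iff v\mathrel\theta v',
\]
and that $v\mathrel\theta v'$ implies $q_v\sim_K q_{v'}$. Conversely, if $q_v\sim_K q_{v'}$, then an element of $K$ sends a point of type $v$ to a point of type $v'$. Its left germ there gives $e_v\sim_K e_{v'}$. This proves the first assertion.

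Now let $K=H_\theta$, and write ${\sim_K}={\sim_{\theta'}}$. Lemma~\ref{lem:basic}(2) for $\PP(X/\theta)$ gives $\theta\subseteq\theta'$. If $x\mathrel{\theta'}x'$, some $h\in H_\theta$ has a branch pair $u\to u'$ labelled $a_x,a_{x'}$. Choose $i$ with $a_x\cdot i=a_x$ and $a_{x'}\cdot i=a_{x'}$. The branch pairs $u(0^i1)^N\to u'(0^i1)^N$ all have the labels $a_x,a_{x'}$. For large $N$ these labels agree modulo $\theta$, since $h$ is a $\PP(X/\theta)$-map. So $\theta'=\theta$.
\end{proof}

By Lemmas~\ref{lem:local}, \ref{lem:collapse} and~\ref{lem:cong}, the closed overgroups of $H$ are exactly $F$ and the groups $H_\theta$. Also, $H_\theta\le H_{\theta'}$ implies $\theta\subseteq\theta'$.

\subsection{Arbitrary overgroups}

\begin{lemma}\label{lem:ab}
If $K=F$ or $K=H_\theta$, then $H[K,K]=K$.
\end{lemma}

\begin{proof}
For $K=F$, use $\pi(H)=\Z^2$. Let $K=H_\theta\cong F_{m+2}$. The passage from \eqref{eq:P} to \eqref{eq:P0} treats all subscripts in the same way. It therefore identifies the inclusion $H\le K$ with the map
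\[
\D(\PP^\circ(X),e)\longrightarrow\D(\PP^\circ(X/\theta),e)
\]
which reduces subscripts modulo $\theta$. Define a homomorphism $\nu\colon K\to\Z^m$ by counting, with signs, the uses of $m$ relations of $\PP^\circ(X/\theta)$: the relation for $e$, and the relations for $q_{\bar v}$ with $\bar v\ne\bar o$.

We give closed derivations over $\PP^\circ(X)$ whose counts are the standard basis vectors. If $\bar v\ne\bar o$, pass from $q_veq$ to $q_veqeq$ by the relation for $q_v$, and return by the relation for $q$.

For the remaining vector, write $a=a_o$ and $b=b_o$. One use of the relation for $e$ takes $\fr{bb}$ to
\[
\fr{b\,tW_ot\,b}=\fr{b\,t\,ab\,tt\,ba\,t\,b}.
\]
Inside $\fr{\,\cdot\,}$, the relations for $q$ and $b$ give $t=tt$ and $b=t\,bab\,t$. Hence they give $tb=b=bt$ and $bab=b$. So these two relations alone take the displayed path back to $\fr{bb}$.

By transitivity, each of these derivations can be placed between two nonempty paths and conjugated to the base $e$. This gives elements of $H\cap\ker\pi$ whose images under $\nu$ form a basis. As $\pi(H)=\Z^2$, the homomorphism $(\pi,\nu)\colon K\to\Z^{m+2}$ maps $H$ onto $\Z^{m+2}$. The abelianization of $K$ is $\Z^{m+2}$, so the kernel of $(\pi,\nu)$ is $[K,K]$. The lemma follows.
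\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
It remains to show that every $K$ with $H\le K\le F$ is closed. The group $\Cl(K)$ is $F$ or some $H_\theta$, so it is a Higman--Thompson group. By Lemma~\ref{lem:normal}, $K$ contains its derived subgroup. Lemma~\ref{lem:ab} now gives $K=\Cl(K)$.
\end{proof}

\subsection{Twisting}

The next lemma adapts the twisting argument of \cite[Section~7]{Gol} to directed families.

\begin{lemma}\label{lem:twist}
Let $\mathcal H$ be a countable family of subgroups of $G$, closed under passing to overgroups, in which any two members contain a common member. Suppose that each member is isomorphic to a Higman--Thompson group and has finitely many overgroups. Suppose also that $A[B,B]=B$ whenever a member $A$ is maximal in a member $B$.

Then proper inclusions between members have infinite index. If $\mathcal H$ is infinite, each member can be replaced by a conjugate so that the new family is order-isomorphic to $\mathcal H$, is closed under passing to overgroups, and has trivial intersection.
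\end{lemma}

\begin{proof}
If $A<B$ are members, then $A$ lies in a member maximal in $B$, which does not contain $[B,B]$. So $A$ contains no nontrivial normal subgroup of $B$. In particular it has infinite index.

Let $\mathcal H$ be infinite. Choose members $G=S_0>S_1>\cdots$ such that each member contains some $S_i$, and list the nontrivial elements of $G$ as $g_0,g_1,\dots$. Put $k_0=1$. Given $k_i$, the equality $\bigcap_{h\in S_i}S_{i+1}^h=\{1\}$ provides $h\in S_i$ with $g_i\notin S_{i+1}^{hk_i}$. Put $k_{i+1}=hk_i$.

If $A\ge S_i$, then $A^{k_{i+1}}=A^{k_i}$. So we may replace $A$ by $A^{k_i}$ for any $i$ with $A\ge S_i$. On $\Sub(S_i,G)$ this replacement is conjugation by the single element $k_i$. It therefore preserves inclusions and the overgroup property. No $g_i$ lies in the intersection of the new family.
\end{proof}

\section{Lattices of copies of $F_n$}\label{sec:lattices}

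\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
Let $X$ be $Y$ together with $n-3$ new points, and extend the operations of $Y$ so that they fix the new points. Choose $o\in Y$. Add as operations the identity, the constant maps onto a finite generating set of $Y$ and onto the new points, and the map $\epsilon$ which sends $Y$ to $o$ and fixes the new points. Choose $\kappa$ so that the classes of $\delta$ are $Y$ and the single new points.

The congruences of $X$ contained in $\delta$ correspond to the congruences of $Y$. Each has $n-2$ classes meeting $V$. By Theorem~\ref{thm:M}, all the groups $H_\theta$ are isomorphic to $F_n$, and the overgroups of $H_\theta$ in $H_\delta$ are the $H_{\theta'}$ with $\theta\subseteq\theta'\subseteq\delta$. Identify $H_\delta$ with $F_n$. There are only countably many finite-index congruences, since $Y$ is finitely generated and has finitely many operations. Lemma~\ref{lem:twist} completes the proof.
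\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A finite algebra has the same congruences as the unary algebra formed by its finitely many unary polynomial maps. So (2) implies (1) by Theorem~\ref{thm:lattices}. Assume (1). The following argument works for all $n\ge2$.

\emph{Step 1: all overgroups of $H$ are closed.} Applying (G1) along maximal chains shows that each $K\in\Sub(H,F_n)$ has the form $F_n^\phi$. This applies also to the closed group $\Cl(K)$, which by (G1) has $n-1$ orbits on $D_n$. The group $K$ has the same orbits as its closure.

The points of $D_n$ are the only points of $(0,1)$ at which the group of germs of $F_n$ is not cyclic. So $\phi(D_n)\subseteq D_n$. But $\phi(D_n)$ is already a union of $n-1$ orbits of $K$. Hence $\phi(D_n)=D_n$, and $K$ is closed by (G1). It also follows that $H$ and $F_n$ have the same orbits on $D_n$, and hence on increasing tuples in $D_n$.

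\emph{Step 2: overgroups as congruences.} The group $H$ is closed, finitely generated and acts minimally. Let $C$ be the finite set of states of its core, given by (G2). We regard $C$ as a unary algebra with one operation for each digit. Call a congruence \emph{folded} if two states are related whenever their images under each digit are related.

For $K\in\Sub(H,F_n)$, let $\theta_K$ relate the states reached by $u$ and $u'$ when some element of $K$ has the branch pair $u\to u'$. Since $K$ is closed, $\theta_K$ is a folded congruence and determines $K$. It is contained in $\gamma=\theta_{F_n}$.

Conversely, let $\theta\subseteq\gamma$ be folded. Let $K\ge H$ be the group of elements having a tree diagram all of whose branch pairs reach $\theta$-related states. Foldedness gives $\theta_K\subseteq\theta$. Suppose that $u,u'$ reach $\theta$-related states. As $\theta\subseteq\gamma$, Step~1 provides $h\in H$ carrying the endpoints of $[u]$ to those of $[u']$. Replacing $h$ on $[u]$ by the linear map gives an element of $K$. Hence $\theta_K=\theta$. Thus $L$ is isomorphic to the lattice of folded congruences contained in $\gamma$.

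\emph{Step 3: removing the word ``folded''.} Let $S$ be the finite semigroup of maps of $C$ induced by nonempty words, acting on the right. Let $S^1$ be $S$ with the identity added. For each idempotent $\eta\in S$ and each $\gamma$-class $E$ meeting $C\eta$, put $C_{\eta,E}=C\eta\cap E$. For $\mu\in S^1$ and an idempotent $\eta'\in S$, the map $\mu\eta'$ carries $C_{\eta,E}$ into a single set $C_{\eta',E'}$. Call a family of equivalence relations, one on each $C_{\eta,E}$, \emph{compatible} if all these maps preserve it.

A folded congruence $\theta\subseteq\gamma$ restricts to a compatible family, and is determined by this family. Indeed, every sufficiently long word has two nonempty prefixes inducing the same map. That map then has the form $\mu\eta$ with $\eta$ idempotent. So if $p\mu\eta\mathrel\theta p'\mu\eta$ for all $\mu$ and $\eta$, then $p,p'$ have related images under all long words, and $p\mathrel\theta p'$ by foldedness.

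Conversely, given a compatible family, relate $p$ to $p'$ if $p\mathrel\gamma p'$ and, for all $\mu$ and $\eta$, the states $p\mu\eta$ and $p'\mu\eta$ are related in the set $C_{\eta,E}$ containing them. This is a congruence, and it restricts to the given family. It is folded, because $\gamma$ is folded and each $\mu\eta=\mu\eta\eta$ can be written as a digit followed by some $\mu'\eta$. So $L$ is the lattice of compatible families.

Finally, make the finite set $\prod_{\eta,E}C_{\eta,E}$ into an algebra in the usual way. For each coordinate, include the binary operation which takes that coordinate from its first argument and all others from its second. The congruences for these operations are the products of equivalence relations on the factors. For each of the maps $C_{\eta,E}\to C_{\eta',E'}$ above, include the unary operation which replaces the $(\eta',E')$-coordinate by the image of the $(\eta,E)$-coordinate. The congruences of the resulting algebra are exactly the products of compatible families.
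\end{proof}

\section{Chains of Higman--Thompson groups}\label{sec:chains}

\subsection{Types different from $F$}

\begin{proposition}\label{prop:tail}
Let $3\le m_1\le m_2\le\cdots$. There are an algebra as in Subsection~\ref{sec:data} and finite-index congruences $\delta=\theta_1\supsetneq\theta_2\supsetneq\cdots$ such that $H_{\theta_i}\cong F_{m_i}$, and the overgroups of $H_{\theta_i}$ in $F$ are $F,H_{\theta_1},\dots,H_{\theta_i}$.
\end{proposition}

\begin{proof}
Choose distinct primes $p_i>m_i$. View $\prod_{i\ge1}\Z/p_i$ as the set of rays of a rooted tree, and let $\theta_i$ be agreement in the first $i$ coordinates. Choose a subtree without leaves which has $m_i-2$ vertices at level $i$, and choose a preferred child in the subtree for each of its vertices. Let $\epsilon(x)$ follow the ray $x$ as long as it stays in the subtree, and then follow preferred children. Thus $\epsilon$ is idempotent.

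Take as operations the identity, $\epsilon$, addition of $(1,1,\dots)$, and
\[
\tau(x_1,x_2,\dots)=(0,\chi(x_1),\chi(x_2),\dots),
\]
where $\chi(0)=1$ and $\chi$ vanishes elsewhere. They all preserve every $\theta_i$. Let $X$ be the subalgebra generated by a ray $o$ of the subtree, and choose $\kappa$ with kernel $\theta_1$.

The quotient $X/\theta_i$ is the whole cyclic group $\prod_{j\le i}\Z/p_j$, and $V$ meets exactly $m_i-2$ classes of $\theta_i$. A congruence of $X/\theta_i$ is invariant under translations, so it is agreement on some set $J\subseteq\{1,\dots,i\}$ of coordinates. If $j+1\in J$ and $j\notin J$, take two points which differ only in coordinate $j$, where one of them vanishes. They are related, but their images under $\tau$ are not. Hence $J$ is an initial segment. The congruences between $\theta_i$ and $\theta_1$ are therefore $\theta_1,\dots,\theta_i$, and Theorem~\ref{thm:M} applies.
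\end{proof}

\subsection{Initial copies of $F$}

To allow $n_0=\dots=n_j=2$, we place our groups below the term $G_j$ of Golan's chain (G3). We must show that no new overgroups appear.

\begin{proposition}\label{prop:glue}
Let $H=H(\PP(X))$ with $X$ finite, let $j\ge1$, and let $H^{\varphi^j}\le K\le F$. Then $K\le G_j$, or $K=G_i$ for some $i\le j$.
\end{proposition}

\begin{proof}
The transducer is in state $\mathsf A$ after an inner word ending in $0$, and in state $\mathsf R$ after a word ending in $11$. In state $\mathsf A$ it doubles zeros, and in state $\mathsf R$ it copies ones. So conjugation by $\varphi$ preserves the left slope, and squares the right slope, at a fixed point in $D_2$. Thus the elements of $G_j$ fixing such a point have arbitrary left slope, while their right slopes are exactly the powers of $2^{2^j}$. Since $G_j$ is transitive on $D_2$, every left germ of $F$ at a point of $D_2$ is a left germ of $G_j$.

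The elements of $F$ whose germs at all points of $D_2$ are germs of $G_j$ form a subgroup. It contains $G_j$ but not $G_{j-1}$, so by (G3) it equals $G_j$. Therefore every element of $F\setminus G_j$ has, at some point of $D_2$, a right germ which is not a right germ of $G_j$. Put $Z_i=\varphi^i(Z)$.

\emph{Case 1: $K$ preserves $Z_j$.} We show that $K\le G_j$. Otherwise, some $g\in K$ has a right germ outside $G_j$ at a point $\varphi^j(\alpha)$ with $\alpha\in D_2$. Write its image under $g$ as $\varphi^j(\beta)$. The points $\alpha,\beta$ lie both in $Z$ or both outside $Z$. Short standard intervals beginning at them are thus both labelled $\ell$, or are labelled $q_v$ and $q_{v'}$. Since $q_v\cdot i=q_{v'}\cdot i=c$ for all $i$, the linear map between two such intervals preserves $Z$. The same holds for two such intervals beginning at $\alpha$.

Consider the right germs of $F$ which fix $\varphi^j(\alpha)$ and preserve $Z_j$. By the previous paragraph, their logarithmic slopes form a subgroup of $\Z$ which properly contains $2^j\Z$. It therefore contains $2^{j-1}$. Conjugating by $\varphi^{-(j-1)}$, we find that the right germ of slope $2$ at $\varphi(\alpha)$ preserves $Z_1$.

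Write $\alpha=.u$, where $u$ ends in many zeros, and let $u'$ be the output of the transducer on $u$. The table in (G3) gives
\[
\varphi(\alpha)=.u',\qquad \varphi(.u101)=.u'0101,\qquad \varphi(.u11011)=.u'101 .
\]
So the germ of slope $2$ sends $\varphi(.u101)$ to $\varphi(.u11011)$. The word $u$ is labelled $\ell$ or $q_v$. In both cases \eqref{eq:P} shows that $u101$ is labelled $q$ and $u11011$ is labelled $c$. Hence $.u101\notin Z$ and $.u11011\in Z$, a contradiction.

\emph{Case 2: $K$ does not preserve $Z_j$.} The group $K'=K^{\varphi^{-j}}$ contains $H$, and its left germs at points of $D_2$ are germs of $F$. By Lemma~\ref{lem:collapse}, some $k\in K'$ has a branch pair $u\to u'$ with $u,u'$ inner and labelled $q,a_o$. Both letters go from $o$ to $*$, so some $h\in H$ carries the endpoints of $[u]$ to those of $[u']$. Let $f\in F$ agree with $k$ on $[u]$ and with $h$ elsewhere.

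All the letters $q\cdot i$ are central, while some $a_o\cdot i$ is not. Hence $f$ does not preserve $Z$, and Theorem~\ref{thm:M} shows that $H$ and $f$ generate $F$. Since $f^{\varphi^j}\in\Cl(K)$, we obtain $\Cl(K)\ge G_j$. By (G3), $\Cl(K)=G_i$ for some $i\le j$. The group $K^{\varphi^{-i}}$ contains $H^{\varphi^{j-i}}$, whose image under $\pi$ is $\Z^2$. So $K=G_i$ by (G4).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
The converse follows from (G1). For existence, we first give a chain satisfying (1) and (2).

If every $n_i$ equals $2$, take Golan's chain $(G_i)$. If $n_0\ge3$, take the chain $H_{\theta_1}>H_{\theta_2}>\cdots$ of Proposition~\ref{prop:tail} with $m_i=n_{i-1}$, and identify $H_{\theta_1}$ with $F_{n_0}$. Otherwise $n_0=\dots=n_j=2<n_{j+1}$ for some $j\ge0$. Apply Proposition~\ref{prop:tail} with $m_i=n_{j+i}$, and take
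\[
G_0>\dots>G_j>H_{\theta_1}^{\varphi^j}>H_{\theta_2}^{\varphi^j}>\cdots .
\]
This chain has the required isomorphism types. By (G3) and Propositions~\ref{prop:tail} and~\ref{prop:glue}, its terms have no overgroups outside the chain.

In each case consecutive terms $A<B$ satisfy $A[B,B]=B$. This follows from Theorem~\ref{thm:M}(4), or from $\pi(G_1)=\Z^2$ for two terms of Golan's chain. Lemma~\ref{lem:twist} now gives (3) and (4), while preserving (1) and (2).
\end{proof}

\end{document}
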